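\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wF}{\widetilde F}
\newcommand{\negl}{O(t^{-\infty})}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand*{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
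\newtheorem{definition}[theorem]{Definition}

\title{\bf\Large Edgeworth expansions for proximity region graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proximity region graph joins two points of a point process in $\R^d$ when a region that they determine contains no other point. For Poisson or binomial input of size $t$, Goldstein, Johnson and Lachi\`eze-Rey bounded the Kolmogorov and Wasserstein distances from edge functionals of such graphs to the normal by $Ct^{-1/2}$, assuming a lower bound on the variance. For $d\ge2$ and every nonconstant smooth homogeneous edge weight, length included, we remove that assumption and prove Edgeworth expansions of all orders in total variation, with no new condition on the regions. For the number of edges we prove local expansions of all orders for a class that contains the isotropic regions, and show by example that some restriction is needed. The expansions identify the leading term of each distance. For uniform input and regions invariant under translation and scaling, the rate $t^{-1/2}$ is shown to be attained for all but finitely many powers of the edge length.
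\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC 2020 subject classifications: 60D05, 60F05, 60G55.}
\footnotetext{Key words and phrases: forbidden region graph, Edgeworth expansion, total variation, local limit theorem, variance lower bound.}}

\section{Introduction}

The Gabriel graph and the relative neighborhood graph on a finite set $\mu\subseteq\R^d$ are built by a common rule. Each pair of distinct points $x,y$ is assigned a \emph{forbidden region} $S(x,y)$, and two points of $\mu$ form an edge when their region misses $\mu$. Writing $B(x,r)$ and $B^o(x,r)$ for closed and open balls, the two graphs arise from
\[
S(x,y)=B^o\Bigl(\frac{x+y}{2},\frac{\|x-y\|}{2}\Bigr)
\quad\text{and}\quad
S(x,y)=B^o(x,\|x-y\|)\cap B^o(y,\|x-y\|),
\]
respectively. The general construction is studied in \cite{Dev88}, and many further examples are collected in \cite{SST}. Our subject is the law of
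\[
L(\mu)=\sum_{\{x,y\}\subseteq\mu,\ x\ne y}\psi(x,y)\,\1\bigl(S(x,y)\cap\mu=\emptyset\bigr)
\]
when $\mu$ is a Poisson or binomial process $\eta_t$ of size $t$ in a bounded Borel window $\X$. The weight $\psi$ is symmetric and Borel, and satisfies
\begin{equation}\label{eq:psi}
|\psi(x,y)|\le C\|x-y\|^\alpha\quad\text{for some }\alpha\ge0.
\end{equation}
The weights $1$ and $\|x-y\|$ give the number of edges and the total length.

Put $F_t=L(\eta_t)$ and $\wF_t=(F_t-\E F_t)/\sqrt{\var F_t}$, and let $\gamma_j=\gamma_j(t)$ be the $j$th cumulant of $\wF_t$. Let $\cN$ be a standard Gaussian variable, with density $\phi$. The Kolmogorov, Wasserstein and total variation distances $d_K$, $d_W$ and $d_{TV}$ between $U$ and $U'$ are the suprema of $|\E h(U)-\E h(U')|$ over indicators of half-lines, $1$-Lipschitz functions and indicators of Borel sets. Throughout, $d\ge2$. For the two graphs above, our results include the following.

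\begin{corollary}\label{cor:intro}
Let $\X$ be a convex body, and let $\eta_t$ consist of independent uniform points of $\X$, whose number is either $t$ or Poisson with mean $t$. Let $F_t$ be the total length of the Gabriel graph or of the relative neighborhood graph. Then for all large $t$ we have $d_{TV}(\wF_t,\cN)\le Ct^{-1/2}$ and
\[
\sup_{A\text{ Borel}}\Bigl|\P(\wF_t\in A)-\int_A\Bigl(1+\frac{\gamma_3}{6}(x^3-3x)\Bigr)\phi(x)\,dx\Bigr|\le \frac Ct .
\]
For at least one of the two inputs, $\sqrt t\,d(\wF_t,\cN)$ has a positive limit in each of the three distances.
\end{corollary}

Central limit theorems for these two graphs go back to Penrose and Yukich \cite{PY01}. Goldstein, Johnson and Lachi\`eze-Rey \cite[Theorem 2]{GJL} proved, for general regions and both inputs, that $d_K$ and $d_W$ are $O(t^{-1/2})$, provided that the variance has a lower bound of the form
\begin{equation}\label{eq:V}
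\liminf_{t\to\infty}\ t^{2\alpha/d-1}\var F_t>0.
\end{equation}
Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} extended this rate, which they call presumably optimal, to sums of exponentially stabilizing scores, again given a variance bound. Recent work weakens the localization hypotheses or allows dependent input \cite{TY,CXY}. In total variation, Cong and Xia \cite{CX} obtained the rate $t^{-1/2}$ up to logarithmic factors, for homogeneous Poisson input and under a nonsingularity hypothesis. Penrose and Peres \cite{PP} proved local limit theorems, without rates, for finite range and nearest neighbor functionals. Edgeworth expansions are known for weakly dependent sequences and fields under conditional Cram\'er conditions \cite{GH,Hei,Jen}. For proximity region graphs we know of no earlier total variation bound of order $t^{-1/2}$, no expansion beyond the normal term, and no matching lower bound for a functional that is not lattice valued.

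Our standing assumptions are those of \cite[Theorem 2]{GJL}, without the variance bound. The set $\{(x,y,z):z\in S(x,y)\}$ is understood to be Borel, and $|\cdot|$ denotes Lebesgue measure or cardinality.

\begin{assumption}\label{as:S}
There are constants $\cD$ and $\delta>0$ such that for all $x\ne y$,
\[
S(x,y)=S(y,x),\qquad \{x,y\}\subseteq\overline{S(x,y)}\setminus S(x,y),\qquad \diam S(x,y)\le\cD\|x-y\|,
\]
and $S(x,y)\cap\X$ contains a ball of radius $\delta\|x-y\|$ whenever $x,y\in\X$.
\end{assumption}

\begin{assumption}\label{as:input}
The probability measure $\lambda$ on $\X$ has a density bounded above and away from zero. The process $\eta_t$ is either Poisson with intensity $t\lambda$, or consists of $t\in\mathbb N$ independent points with law $\lambda$.
\end{assumption}

Some statements use one of two further properties.

\begin{definition}
The regions are \emph{centered} if $S(x,y)$ has barycenter $(x+y)/2$ and volume $V(x-y)$, where $V$ is positively homogeneous of degree $d$. They are \emph{invariant} if $S(ax+z,ay+z)=aS(x,y)+z$ for all $a>0$ and $z\in\R^d$.
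\end{definition}

Every regular isotropic family in the sense of \cite[Definition 3]{GJL} has both properties, since the symmetries of its template fix no nonzero vector. In particular our two examples have both, and they satisfy Assumption~\ref{as:S} in any convex body.

Define polynomials $P_j$ and the Edgeworth densities $\phi_{k,t}$ by the formal identity
\[
\exp\Bigl(\sum_{j\ge1}\eps^j\frac{\gamma_{j+2}\,z^{j+2}}{(j+2)!}\Bigr)=\sum_{j\ge0}\eps^jP_j(z),
\qquad
\phi_{k,t}=\sum_{j=0}^kP_j\Bigl(-\frac{d}{dx}\Bigr)\phi .
\]
Thus $\phi_{0,t}=\phi$, and $\phi_{1,t}$ is the integrand in Corollary~\ref{cor:intro}. The letters $c$ and $C$ denote positive constants that do not depend on $t$ and may change from line to line. All estimates are for sufficiently large $t$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:S} and~\ref{as:input} hold, together with one of the following.
\begin{itemize}
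\item[(a)] $\psi(x,y)=\psi_0(x-y)$, where $\psi_0$ is a nonconstant even $C^\infty$ function on $\R^d\setminus\{0\}$ that is positively homogeneous of degree $\alpha\ge0$.
\item[(b)] $\psi=1$, $\alpha=0$, and the regions are centered.
\end{itemize}
Then $\sigma_t^2:=\var F_t$ is of exact order $t^{1-2\alpha/d}$, and $\gamma_j=O(t^{1-j/2})$ for each $j\ge3$. For all integers $k,q\ge0$ there is a constant $C$ such that in case (a)
\begin{equation}\label{eq:mainA}
\int_\R(1+|x|)^q\,\bigl|\P(\wF_t\in dx)-\phi_{k,t}(x)\,dx\bigr|\le Ct^{-(k+1)/2},
\end{equation}
and in case (b), with $x_n=(n-\E F_t)/\sigma_t$,
\begin{equation}\label{eq:mainB}
\sup_{n\in\Z}\ (1+|x_n|)^q\,\bigl|\sigma_t\P(F_t=n)-\phi_{k,t}(x_n)\bigr|\le Ct^{-(k+1)/2}.
\end{equation}
\end{theorem}

Case (a) includes $\|x-y\|^\alpha$ for every $\alpha>0$, and asks for no invariance, convexity or boundary regularity of the regions. Taking $k=0$ and $q=1$ gives the rate $t^{-1/2}$ in all three distances. Taking $k=1$ gives their leading terms.

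\begin{corollary}\label{cor:exact}
In case (a), up to errors $O(1/t)$, the distances from $\wF_t$ to $\cN$ are
\[
d_K=\frac{|\gamma_3|}{6\sqrt{2\pi}},\qquad
d_W=\frac{2|\gamma_3|}{3\sqrt{2\pi e}},\qquad
d_{TV}=\frac{(1+4e^{-3/2})|\gamma_3|}{6\sqrt{2\pi}}.
\]
In case (b), $d_K(\wF_t,\cN)=(2\pi)^{-1/2}\bigl(|\gamma_3|/6+1/(2\sigma_t)\bigr)+O(1/t)$.
\end{corollary}

The proof of Theorem~\ref{thm:main} is by Fourier inversion. Low frequencies are handled with cumulants, which were bounded for stabilizing Poisson functionals in \cite{BY,ERS}. Bartlett's formula \cite{Bar} and a saddle point argument carry the estimates over to binomial input. At high frequencies we condition on the process outside many small balls, as in \cite{AB,PP,CX} and \cite[Section 4]{GJL}. The main geometric task is then to show that the points inside one ball have a random effect on $L$, even when their number is fixed. Lemmas~\ref{lem:smooth} and~\ref{lem:centered} do this for arbitrary measurable regions and arbitrary centered regions, respectively.

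The same lemmas settle when the hypothesis \eqref{eq:V} holds in the following two settings.

\begin{theorem}\label{thm:var}
Let Assumptions~\ref{as:S} and~\ref{as:input} hold.
\begin{itemize}
\item[(a)] If $\psi(x,y)=\|x-y\|^\alpha$ with $\alpha\ge0$, then \eqref{eq:V} holds, except possibly when $\alpha=0$ and the input is binomial. In that case there are a planar window and invariant regions for which $\var F_t=O(t^{1/2})$, and every affine function of $F_t$ is at Kolmogorov distance at least $ct^{-1/4}$ from $\cN$.
\item[(b)] If the regions are centered and $\psi$ satisfies \eqref{eq:psi}, then \eqref{eq:V} holds if and only if
\begin{equation}\label{eq:crit}
\liminf_{h\downarrow0}\ h^{-d-2\alpha}\iint_{x,y\in\X,\ \|x-y\|\le h}\psi(x,y)^2\,dx\,dy>0 .
\end{equation}
\end{itemize}
\end{theorem}

General variance lower bounds for Poisson input are given in \cite{LPS,ST}. For binomial input, \cite[Theorem 4]{GJL} treats uniform points, a star shaped window, and isotropic regions with negligible boundary that satisfy a further condition, Assumption D there. None of these restrictions is needed in Theorem~\ref{thm:var}. The last is a real one: for the relative neighborhood graph, $y\in\partial S(w,z)$ always forces $z\in\partial S(w,y)$ or $w\in\partial S(z,y)$, contrary to that assumption. We do need $d\ge2$, because on the line the Gabriel graph is a path, whose length is the range of the sample.

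Finally we ask whether $t^{-1/2}$ is the true rate. By Corollary~\ref{cor:exact} it is for the edge count in case (b), while in case (a) the answer depends on $\gamma_3$. It can be negative. For the Gabriel graph on uniform points in a ball and $\psi_0(u)=u_1^2-u_2^2$, exchanging two coordinates shows that $F_t$ is symmetric, so all three distances are $O(1/t)$. For powers of the length we prove the following.

\begin{theorem}\label{thm:sharp}
Let Assumptions~\ref{as:S} and~\ref{as:input} hold with invariant regions and uniform $\lambda$, and let $\psi(x,y)=\|x-y\|^\alpha$ with $\alpha>0$. For each input and each of the three distances, $\sqrt t\,d(\wF_t,\cN)$ converges. The limits are positive for all but finitely many $\alpha$. If $\alpha\notin(d/3,d/2)\cup\{d\}$, and in particular if $\alpha=1$, they are positive for at least one of the two inputs.
\end{theorem}

Corollary~\ref{cor:intro} follows from Theorems~\ref{thm:main} and~\ref{thm:sharp}. We do not determine whether the finite exceptional set is empty, nor whether it can contain $\alpha=1$ for one of the inputs.

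\section{Localization}\label{sec:local}

From now on we dilate space by $t^{1/d}$. The window becomes $W=t^{1/d}\X$, and the regions and weights become $t^{1/d}S(t^{-1/d}x,t^{-1/d}y)$ and $t^{\alpha/d}\psi(t^{-1/d}x,t^{-1/d}y)$, which we still call $S(x,y)$ and $\psi(x,y)$. The constants in \eqref{eq:psi} and Assumption~\ref{as:S} are unchanged, as are $V$ and $\psi_0$. The functional becomes $F=t^{\alpha/d}F_t$.

Let $\cP$ be the dilated Poisson process and $N=|\cP|$. Its intensity $\nu$ has total mass $t$ and a density on $W$ between two positive constants. Binomial input is $\cP$ conditioned on $N=t$. Probabilities refer to $\cP$ unless we say otherwise. We write $\negl$ for a quantity that is $O(t^{-M})$ for every $M$. Since $\P(N=t)\ge ct^{-1/2}$, an event of probability $\negl$ also has probability $\negl$ under binomial input.

Let $Q_i=i+[0,1)^d$, and let $I$ be the set of $i\in\Z^d$ for which $Q_i$ meets $W$, so that $|I|\le Ct$. Call $Z=\sum_{i\in I}\sum_{m\ge1}Z_{i,m}$ a \emph{local sum} if $Z_{i,m}$ is determined by $\cP\cap B(i,Cm)$ and $\|Z_{i,m}\|_p\le C_p\exp(-c_pm^d)$ for every $p\ge1$.

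\begin{lemma}\label{lem:cum}
The variables $F$ and $N$ are local sums. The joint cumulant of any fixed number of local sums is $O(t)$. In particular, a local sum satisfies $\|Z-\E Z\|_p\le C_p\sqrt t$.
\end{lemma}

\begin{proof}
The claim for $N$ is clear. For $F$, let $Y_{i,m}$ be half the sum of $\psi(x,y)$ over the ordered pairs $(x,y)$ that form an edge with $x\in Q_i$ and $m-1<\|x-y\|\le m$. These pairs and their regions lie in a ball $B(i,Cm)$. If $N_{i,m}$ is the number of points in that ball, then $|Y_{i,m}|\le Cm^\alpha N_{i,m}^2$. By the Mecke formula and Assumption~\ref{as:S}, the probability that there is any such pair is at most $Cm^d\exp(-c(m-1)^d)$. The Cauchy--Schwarz inequality gives the required moment bound.

Expand the joint cumulant of $k$ local sums by multilinearity. The term with indices $(i_1,m_1),\dots,(i_k,m_k)$ vanishes unless every $\|i_j-i_1\|$ is at most $C_k\max_lm_l$, since otherwise its arguments split into two independent groups. By H\"older's inequality the cumulant is therefore at most
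\[
C_k|I|\sum_{m_1,\dots,m_k}\bigl(\max_lm_l\bigr)^{d(k-1)}\prod_{l}\exp(-c_km_l^d)\le Ct
\]
in absolute value. A central moment of order $2p$ is a sum of products of at most $p$ cumulants, which proves the last claim.
\end{proof}

Next we isolate many small balls whose contents act independently on $F$. Let $r$ and $K$ be large integers, to be fixed below, and put $R=1+2\cD r$. A \emph{set of centers} is a set $\cA$ of at least $ct$ points, at mutual distances greater than $2R$, such that $B_a:=B(a,1)\subseteq W$ for all $a\in\cA$. Such sets exist because $\X$ contains a ball. Write
\[
N_a=|\cP\cap B_a|,\qquad \omega=\cP\setminus\bigcup_{a\in\cA}B_a,\qquad \omega_a=\omega\cap B(a,R).
\]
A center $a$ is \emph{good} if $|\omega_a|\le K$ and the following holds for every integer $m\ge r$:
\begin{equation}\label{eq:good}
\begin{gathered}
\text{every cube of the grid }\tfrac{\delta m}{2\sqrt d}\,\Z^d\text{ that is contained in}\\
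W\cap B\bigl(a,1+2\cD(m+1)\bigr)\text{ contains a point of }\omega .
\end{gathered}
\end{equation}
Goodness depends only on $\omega$. Say that a pair $\{x,y\}$ is \emph{near} $a$ if both of its points lie within $1+\cD\|x-y\|$ of $a$. For finite $\mu\subseteq B_a$ put
\[
g_a(\mu)=\sum\psi(x,y)\,\1\bigl(S(x,y)\cap(\omega_a\cup\mu)=\emptyset\bigr),
\]
where the sum is over the pairs in $\omega_a\cup\mu$ that are near $a$ and have length at most $r$. For good $a$ we have $|g_a(\mu)|\le C(K+|\mu|)^2$.

\begin{lemma}\label{lem:good}
One can fix $r$ and $K$ so that the following hold for every set of centers.
\begin{itemize}
\item[(a)] With probability $1-\negl$, at least half of the centers are good.
\item[(b)] Fix $J$, and let $j_a\in\{0,\dots,J\}$ be functions of $\omega$. With probability $1-\negl$, uniformly in the choice of these functions, at least $ct$ good centers have $N_a=j_a$.
\item[(c)] We have $F=F'+\sum_{a\text{ good}}g_a(\cP\cap B_a)$, where $F'$ is determined by the points outside the good balls.
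\end{itemize}
\end{lemma}

\begin{proof}
The number of cubes in \eqref{eq:good} is bounded independently of $m$. If $r$ is large, at least half the volume of each lies outside $\bigcup_aB_a$, because the centers are more than $2R$ apart. Hence \eqref{eq:good} fails at level $m$ with probability at most $C\exp(-cm^d)$, with constants independent of $r$ and $\cA$. Fix $r$ so that the sum of these bounds over $m\ge r$ is at most $1/8$, and then $K$ so that $\P(|\omega_a|>K)\le1/8$. The total number of failed conditions, over all centers, is a local sum with mean at most $|\cA|/4$. Lemma~\ref{lem:cum} and Markov's inequality give (a).

Given $\omega$, the $N_a$ are independent Poisson variables with means between two positive constants. So (b) follows from (a) and Hoeffding's inequality.

For (c), if $x$, $y$ or a point of $S(x,y)$ lies in $B_a$, then $\{x,y\}$ is near $a$. The total weight $F'$ of the edges that are near no good center is therefore determined by the points outside the good balls. Now let $\{x,y\}\subseteq W$ be near a good center $a$. If $m<\|x-y\|\le m+1$ with $m\ge r$, then $S(x,y)$ contains one of the cubes in \eqref{eq:good}, and the pair is not an edge. If $\|x-y\|\le r$, then the pair and its region lie in $B(a,R)$. The pair is then near no other center, and its contribution to $F$ equals its contribution to $g_a(\cP\cap B_a)$.
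\end{proof}

Let $\nu_a=\nu(\cdot\cap B_a)/\nu(B_a)$. For fixed $\omega$, let $G_{a,j}$ be the value of $g_a$ at $j$ independent points with law $\nu_a$. Let $\mathcal F$ be generated by $\omega$, all the counts $N_a$, and the points in the balls that are not good. As $N$ is $\mathcal F$-measurable, Lemma~\ref{lem:good}(c) shows that for both inputs
\begin{equation}\label{eq:cond}
\begin{gathered}
\text{given $\mathcal F$, the variable $F$ is a constant plus a sum, over the good $a$,}\\
\text{of independent variables distributed as $G_{a,N_a}$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:cf}
Suppose that there are constants $J$, $s_0$ and $c$ such that $\min_{j\le J}|\E e^{\ii sG_{a,j}}|\le1-cs^2$ whenever $a$ is good and $|s|\le s_0$. Then for both inputs $\var F\ge c't$, and
\[
|\E e^{\ii sF}|\le e^{-c'ts^2}+\negl\quad\text{uniformly in }|s|\le s_0 .
\]
\end{lemma}

\begin{proof}
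For fixed $s$, apply Lemma~\ref{lem:good}(b) with $j_a$ the least minimizing index, and use \eqref{eq:cond}. This bounds the characteristic function. At $s=C/\sqrt t$ with $C$ large, it gives $1-\frac12s^2\var F\le|\E e^{\ii sF}|\le\frac12$, which bounds the variance.
\end{proof}

We close the section with a fact that makes boundary effects negligible.

\begin{lemma}\label{lem:bdry}
For each fixed $\rho$, the set of points within distance $\rho$ of $\partial W$ has volume $o(t)$.
\end{lemma}

\begin{proof}
As $\partial\X$ is compact, it suffices to prove $|\partial\X|=0$. The isolated points of $\X$ are countable. If $x$ is an accumulation point of $\X$, there are $y,y'\in\X$ with $h=\|y-x\|$ positive and arbitrarily small and $\|y'-x\|\le h/2$. By Assumption~\ref{as:S}, $B(x,Ch)$ then contains an open ball of radius $\delta h/2$ that lies in $\X$ and so misses $\partial\X$. Thus $x$ is not a density point of $\partial\X$, and Lebesgue's density theorem finishes the proof.
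\end{proof}

\section{Functionals of forbidden region graphs have Edgeworth expansions}\label{sec:edge}

Theorem~\ref{thm:main} rests on three statements. The first concerns low frequencies, holds for every weight satisfying \eqref{eq:psi}, and is proved at the end of this section. We write $\kappa_j(\cdot)$ for the $j$th cumulant.

\begin{proposition}\label{prop:low}
For both inputs, $\kappa_j(F)=O(t)$ for each $j\ge2$. For every $M$ and all sufficiently large $k$,
\begin{equation}\label{eq:low}
\E e^{\ii s(F-\E F)}=\exp\Bigl(\sum_{j=2}^k\kappa_j(F)\frac{(\ii s)^j}{j!}\Bigr)+O(t^{-M})
\quad\text{uniformly in }|s|\le t^{-2/5}.
\end{equation}
Moreover, for $j=2,3$, the $j$th cumulant of $F$ under binomial input equals $\kappa_j(F-\beta_tN)+O(1)$, where this last cumulant and $\beta_t=\cov(F,N)/t$ are computed under Poisson input.
\end{proposition}

The other two concern a single good ball and are proved in Section~\ref{sec:var}. Their constants do not depend on $t$, $a$ or $\omega$. Put $h_0=1/(4\cD)$.

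\begin{lemma}\label{lem:smooth}
In case (a) of Theorem~\ref{thm:main} there are constants $p\in(0,1)$ and $C$ such that, for every good $a$, the law of $G_{a,2}$ is $p\pi_a+(1-p)\pi_a'$. Here $\pi_a$ and $\pi_a'$ are probability measures depending measurably on $\omega$, and $\pi_a$ has a density bounded by $C$ and supported in $[-C,C]$.
\end{lemma}

\begin{lemma}\label{lem:centered}
Suppose that the regions are centered, and let $\eps>0$. There are $J$ and $c$ with the following property. Let $a$ be good, and let $\Gamma$ be a Borel set of pairs $(w,z)$ with $\|w-a\|\le1/4$ and $\eps\le\|w-z\|\le h_0$, such that $|\Gamma|\ge\eps$. Then for all real $s$,
\[
\max_{j\le J}\bigl(1-|\E e^{\ii sG_{a,j}}|^2\bigr)\ge c\inf_{(w,z)\in\Gamma}\bigl(1-\cos(s\psi(w,z))\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a set of centers and either input.

\medskip\noindent\textbf{Step 1.} \emph{The variance.} In case (a),
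\begin{equation}\label{eq:pihat}
|\widehat\pi_a(s)|\le1-c\min(s^2,1).
\end{equation}
Indeed, for any $\vartheta$, the set of $x\in[-C,C]$ for which $sx-\vartheta$ is within $\eps\min(|s|,1)$ of $2\pi\Z$ has length $O(\eps)$. For a small fixed $\eps$ it has $\pi_a$-measure at most $1/2$, so $\int(1-\cos(sx-\vartheta))\,\pi_a(dx)\ge c\min(s^2,1)$. Taking $\vartheta=\arg\widehat\pi_a(s)$ proves \eqref{eq:pihat}. Thus Lemma~\ref{lem:cf} applies with $J=2$ and $s_0=1$.

In case (b), Lemma~\ref{lem:centered}, used with all pairs satisfying $\|w-a\|\le1/4$ and $h_0/2\le\|w-z\|\le h_0$, shows that Lemma~\ref{lem:cf} applies with $s_0=\pi$.

In both cases Proposition~\ref{prop:low} now shows that $\sigma^2:=\var F$ is of exact order $t$ and that $\gamma_j=O(t^{1-j/2})$. Consequently every moment of $\wF_t$ is bounded, and the coefficients of $P_j$ are $O(t^{-j/2})$.

\medskip\noindent\textbf{Step 2.} \emph{Low frequencies.} Let $u_t=\sigma t^{-2/5}$, which is of order $t^{1/10}$. For $|u|\le u_t$, the entire function
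\[
\eps\longmapsto\exp\Bigl(\sum_{j=1}^{n}\eps^j\frac{\gamma_{j+2}(\ii u)^{j+2}}{(j+2)!}\Bigr)
\]
is bounded on $|\eps|\le t^{1/5}$, since the $j$th term of the exponent is $O(t^{(1-j)/5})$ there. By Cauchy's estimates, its value at $\eps=1$ is $\sum_{j\le n}P_j(\ii u)+O(t^{-(n+1)/5})$. The Fourier transform of $\phi_{n,t}$ is $\widehat\phi_{n,t}(u)=e^{-u^2/2}\sum_{j\le n}P_j(\ii u)$. Hence \eqref{eq:low} gives, for every $M$ and all large $n$,
\begin{equation}\label{eq:L1}
\int_{|u|\le u_t}\bigl|\E e^{\ii u\wF_t}-\widehat\phi_{n,t}(u)\bigr|\,du+\int_{|u|>u_t}|\widehat\phi_{n,t}(u)|\,du=O(t^{-M}).
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{Inversion in case (b).} By Lemma~\ref{lem:cf}, $\E e^{\ii u\wF_t}=\negl$ for $u_t\le|u|\le\pi\sigma$. Fourier inversion on $\Z$ and \eqref{eq:L1} give
\[
\sup_{l\in\Z}|\sigma\P(F=l)-\phi_{n,t}(x_l)|=O(t^{-M}).
\]
For $|x_l|\le t$ the weight in \eqref{eq:mainB} costs a factor $O(t^q)$. For $|x_l|>t$ both terms, multiplied by the weight, are $\negl$, because all moments of $\wF_t$ are bounded. Finally, for $n\ge k$, the difference $|\phi_{n,t}-\phi_{k,t}|$ is at most $t^{-(k+1)/2}\phi$ times a fixed polynomial. Taking $M$ large proves \eqref{eq:mainB}.

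\medskip\noindent\textbf{Step 4.} \emph{Inversion in case (a).} By Lemma~\ref{lem:good}(b), \eqref{eq:cond} and Lemma~\ref{lem:smooth}, outside an event of probability $\negl$ the conditional law of $F$ given $\mathcal F$ is a convolution with $\lceil ct\rceil$ factors of the form $p\pi_a+(1-p)\pi_a'$. Expand these factors, and discard the terms in which fewer than $pct/2$ of the $\pi_a$ appear. By Hoeffding's inequality the discarded mass is $\negl$.

The law of $F$ is thus a measure of mass $\negl$ plus a mixture $\Pi$ of convolutions, each having at least $c't$ factors $\pi_a$. Use Plancherel's theorem and the Cauchy--Schwarz inequality for two of these factors, and \eqref{eq:pihat} for the rest. This yields
\[
\int_{|s|>t^{-2/5}}|\widehat\Pi(s)|\,ds\le C\exp(-ct^{1/5}).
\]
Also $\widehat\Pi(s)=\E e^{\ii sF}+\negl$ uniformly in $s$. By \eqref{eq:L1}, the image of $\Pi$ under $x\mapsto(x-\E F)/\sigma$ has a density that is uniformly within $O(t^{-M})$ of $\phi_{n,t}$. With $\phi_{n,t}$ in place of $\phi_{k,t}$, the integral in \eqref{eq:mainA} is therefore $O(t^{q+1-M})$ over $[-t,t]$. Over the complement it is $\negl$, by the moment bounds. We pass from $\phi_{n,t}$ to $\phi_{k,t}$ as in Step 3.
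\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The function $\phi_{1,t}-\phi$ is the derivative of $\frac16\gamma_3(1-x^2)\phi(x)$. The three expressions in case (a) are the supremum norm, the $L^1$ norm and half the total variation of this last function. The errors are $O(1/t)$ by \eqref{eq:mainA} with $k=q=1$.

In case (b), summing \eqref{eq:mainB} with $k=1$, $q=2$ and using the midpoint rule gives, for $x_n\le x<x_{n+1}$,
\[
\P(\wF_t\le x)-\P(\cN\le x)=\Bigl(\frac{\gamma_3}{6}(1-x^2)+x_n+\frac1{2\sigma_t}-x\Bigr)\phi(x)+O(1/t).
\]
Both $\phi(x)$ and $|1-x^2|\phi(x)$ are largest at $0$, and on each such interval $x_n+1/(2\sigma_t)-x$ runs from $1/(2\sigma_t)$ to $-1/(2\sigma_t)$. The claim follows.
\end{proof}

For the proof of Proposition~\ref{prop:low} we use a bound of F\'eray, M\'eliot and Nikeghbali \cite[Chapter 9]{FMN}; see also \cite[Lemma 3.2]{DJS}. A \emph{dependency graph} for a family of random variables is a graph on the index set such that two disjoint subfamilies with no edge between them are independent. If $n$ variables bounded by $A$ in absolute value have a dependency graph of maximal degree $D$, their sum $\Sigma$ satisfies
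\begin{equation}\label{eq:FMN}
|\kappa_j(\Sigma)|\le2^jj^{j-2}\,n\,(D+1)^{j-1}A^j\quad\text{for all }j\ge1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $F^\circ$ be $F$ minus its mean under Poisson input. Let $\kappa_{j,l}$ be the joint cumulant, under Poisson input, of $j$ copies of $F$ and $l$ copies of $N$. For $k\ge3$ put
\[
\ell(z,w)=\frac1t\sum_{2\le j+l\le k}\kappa_{j,l}\frac{z^jw^l}{j!\,l!}.
\]
The coefficients of $\ell$ are bounded, by Lemma~\ref{lem:cum}, and $\ell(0,w)=\sum_{l=2}^kw^l/l!$.

\medskip\noindent\textbf{Step 1.} \emph{For every $M$ and all large $k$,}
\begin{equation}\label{eq:biv}
\E e^{\ii sF^\circ+\ii v(N-t)}=e^{t\ell(\ii s,\ii v)}+O(t^{-M})\quad\text{uniformly in }|s|,|v|\le t^{-1/4}.
\end{equation}
Let $\bar Y_i$ and $\bar N_i$ be $\sum_{m\le\log t}Y_{i,m}$ and $|\cP\cap Q_i|$, each replaced by zero when its absolute value exceeds $t^{1/16}$. The moment bounds of Lemma~\ref{lem:cum} and $d\ge2$ show that $F-\sum_i\bar Y_i$ and $N-\sum_i\bar N_i$ are $\negl$ in every $L^p$. The truncation therefore changes the characteristic function, and each cumulant of fixed order, by $\negl$.

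The variables $s\bar Y_i+v\bar N_i$ are bounded by $2t^{-3/16}$ and have a dependency graph of degree $O(\log^dt)$. By \eqref{eq:FMN} and $j^j\le e^jj!$, their sum $\Sigma$ satisfies $|\kappa_j(\Sigma)|/j!\le Ct^{1-j/8}$, uniformly in $j$. The cumulant series thus has radius of convergence greater than one, so $\E e^{\ii\Sigma}=\exp\sum_j\kappa_j(\Sigma)\ii^j/j!$. The terms with $j>k$ contribute $O(t^{1-(k+1)/8})$ to the exponent. As $|\E e^{\ii\Sigma}|\le1$, this proves \eqref{eq:biv}. Setting $v=0$ proves the proposition for Poisson input.

\medskip\noindent\textbf{Step 2.} \emph{If $|s|\le t^{-2/5}$ and $t^{-1/4}\le|v|\le\pi$, then $\E e^{\ii sF+\ii vN}=\negl$.}

Condition on the points outside the good balls. By Lemma~\ref{lem:good}(c), each good ball contributes an independent term $X=sg_a(\cP\cap B_a)+vN_a$ to $sF+vN$. Let $X'$ be a conditionally independent copy of $X$. With probability at least $c$, the count is $1$ for $X$ and $0$ for $X'$, and then $X-X'=v+O(|s|)$. Hence, conditionally,
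\[
1-|\E e^{\ii X}|^2=\E\bigl(1-\cos(X-X')\bigr)\ge cv^2.
\]
By Lemma~\ref{lem:good}(a), the characteristic function is at most $e^{-ctv^2}+\negl$ in modulus.

\medskip\noindent\textbf{Step 3.} \emph{Conditioning on $N=t$.}

Let $\varphi(s)=\E(e^{\ii sF^\circ}\mid N=t)$. Fourier inversion in $N$ gives Bartlett's formula
\[
2\pi\,\P(N=t)\,\varphi(s)=\int_{-\pi}^\pi\E e^{\ii sF^\circ+\ii v(N-t)}\,dv .
\]
Fix a small $\eps>0$ such that $\operatorname{Re}\ell(0,\ii v)\le-v^2/3$ for $|v|\le\eps$, and put
\[
H(z)=\int_{-\eps}^\eps e^{t\ell(z,\ii v)}\,dv .
\]
For $|s|\le t^{-2/5}$ and $t^{-1/4}\le|v|\le\eps$ we have $\operatorname{Re}\ell(\ii s,\ii v)\le-v^2/4$. So Steps 1 and 2 show that the right side of Bartlett's formula is $H(\ii s)+O(t^{-M})$. Dividing by the same identity at $s=0$,
\begin{equation}\label{eq:H}
\varphi(s)=H(\ii s)/H(0)+O(t^{1/2-M})\quad\text{for }|s|\le t^{-2/5}.
\end{equation}

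At the origin $\ell_w=0$, $\ell_{ww}=1$ and $\ell_{zw}=\beta_t$. Since the coefficients of $\ell$ are bounded, there is $\eps'>0$, independent of $t$, such that $\ell_w(z,w)=0$ has an analytic solution $w(z)=-\beta_tz+O(z^2)$ on $|z|\le\eps'$. Put $\chi(z)=\ell(z,w(z))$ and $b(z)=\ell_{ww}(z,w(z))$. We take $\eps$ small and then $\eps'$ much smaller, so that $|b(z)-1|\le1/4$ and $|\chi(z)|\le\eps^2/8$.

Move the contour $\{\ii v:|v|\le\eps\}$ in the definition of $H$ to $\{w(z)+\ii v:|v|\le\eps\}$. On the two connecting segments $\operatorname{Re}\ell\le-\eps^2/3+C\eps'\le-\eps^2/4$. On the new contour
\[
\ell(z,w(z)+\ii v)-\chi(z)=-\tfrac12b(z)v^2+O(|v|^3),
\]
and the real part of this is at most $-v^2/4$. Substituting $v=u/\sqrt t$ gives
\[
H(z)=t^{-1/2}e^{t\chi(z)}\bigl(\sqrt{2\pi/b(z)}+o(1)\bigr)\quad\text{uniformly in }|z|\le\eps'.
\]
Thus $H(z)/H(0)=e^{\Lambda(z)}$, where $\Lambda$ is analytic on $|z|<\eps'$, $\Lambda(0)=0$, and $\Lambda=t\chi+O(1)$. By Cauchy's estimates, for each fixed $n$ and $1\le j\le n$,
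\begin{equation}\label{eq:Lam}
\Lambda^{(j)}(0)=t\chi^{(j)}(0)+O(1)=O(t),\qquad
\Lambda(\ii s)=\sum_{j=1}^n\Lambda^{(j)}(0)\frac{(\ii s)^j}{j!}+O(t|s|^{n+1}).
\end{equation}

\medskip\noindent\textbf{Step 4.} \emph{Identifying the cumulants.}

Fix $n$ and $M'$, and let $a=2+\alpha/d$. Given $N=t$ we have $|F^\circ|\le Ct^a$, so $|\varphi^{(j)}|\le Ct^{aj}$. The same bound holds for the derivatives of $e^{\Lambda(\ii s)}$ on $[0,1/t]$, because $\Lambda$ is bounded on $|z|\le2/t$. Compare $j$th difference quotients with step $\tau\le1/(nt)$ in \eqref{eq:H}. For $j\le n$, the $j$th derivatives of $\varphi(s)$ and $e^{\Lambda(\ii s)}$ at zero then differ by at most
\[
C\bigl(\tau t^{a(j+1)}+\tau^{-j}t^{1/2-M}\bigr).
\]
Taking $\tau$ to be a large negative power of $t$, and then $M$ and $k$ large, makes this smaller than any prescribed power of $t$. Cumulants are polynomials in moments, and the moments here are polynomially bounded. We can therefore arrange that the $j$th cumulant of $F^\circ$ given $N=t$ is $\Lambda^{(j)}(0)+O(t^{-M'})$ for all $j\le n$. Now \eqref{eq:H} and \eqref{eq:Lam}, with $n$ and $M'$ large, give the cumulant bounds and \eqref{eq:low} for binomial input.

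Finally, $w(z)$ is a critical point of $\ell(z,\cdot)$ and $w(z)+\beta_tz=O(z^2)$. So $\chi(z)=\ell(z,-\beta_tz)+O(z^4)$, and $t\chi^{(j)}(0)=\kappa_j(F-\beta_tN)$ for $j=2,3$. By \eqref{eq:Lam}, this proves the last assertion.
\end{proof}

\section{Variance lower bounds}\label{sec:var}

We now prove Lemmas~\ref{lem:smooth} and~\ref{lem:centered}, and then Theorem~\ref{thm:var}. Both lemmas use the following observation. If $\|w-a\|\le1/4$ and $\|w-z\|\le h_0$, then $z$ and $S(w,z)$ lie in $B(a,1/2)$. So $\{w,z\}$ is one of the pairs allowed in the definition of $g_a$, and its region misses $\omega_a$.

For the first lemma we place two points so close together that their edge controls a high derivative of $g_a$. We use van der Corput's sublevel set estimate (see \cite{CCW}): if $|f^{(k)}|\ge1$ on an interval, where $k\ge1$, then the set where $|f|\le\tau$ has length at most $C_k\tau^{1/k}$.

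\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Fix $y\in B(a,1/4)$, and let $0<\|x-y\|\le h_0$. In the configuration $\omega_a\cup\{x,y\}$ the points $x$ and $y$ are joined. Whatever the other edges are, $g_a(\{x,y\})$ is the value at $x$ of one of a list of at most $2^{(K+2)^2}$ functions
\begin{equation}\label{eq:forms}
f(x)=\psi_0(x-y)+\sum_{y'\in\mathcal Y}\psi_0(x-y')+\text{const},\qquad\mathcal Y\subseteq\omega_a .
\end{equation}
The list depends on $y$ and $\omega_a$ but not on $x$. Each $y'$ is at distance between $1/2$ and $2R$ from $x$.

We claim that there are $k\ge1$, a unit vector $e$ and a closed ball $U\subseteq B(0,h_0)\setminus\{0\}$, none depending on $y$, $a$, $\omega$ or $t$, such that
\begin{equation}\label{eq:deriv}
|\partial_e^kf|\ge c\quad\text{on }y+U,\text{ for every $f$ in the list.}
\end{equation}
If $\psi_0$ is a polynomial, take $k=\alpha$ and any $e$ with $\psi_0(e)\ne0$. Then $\partial_e^kf=(1+|\mathcal Y|)\,k!\,\psi_0(e)$, and any $U$ will do. Otherwise take $k=\lfloor\alpha\rfloor+1$. Since $\R^d\setminus\{0\}$ is connected, some partial derivative of $\psi_0$ of order $k$ is not identically zero. By polarization, $\partial_e^k\psi_0(u)\ne0$ for some $e$ and $u$. This derivative is homogeneous of degree $\alpha-k<0$. So on a small ball $U$ around a small multiple of $u$,
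\[
|\partial_e^k\psi_0|\ge1+K\sup_{1/2\le\|u'\|\le2R}|\partial_e^k\psi_0(u')|,
\]
which proves \eqref{eq:deriv}.

Let $U_y$ be the set of $x\in y+U$ at which $|\partial_ef(x)|>\tau$ for every $f$ in the list. For a small constant $\tau$ we have $|U_y|\ge|U|/2$. This is immediate if $k=1$. For $k\ge2$ it follows by applying the sublevel set estimate to $\partial_ef$ on the chords of $y+U$ parallel to $e$. On each such chord, $f$ takes any value at most $k$ times, by \eqref{eq:deriv} and Rolle's theorem. A change of variables on each chord gives, for Borel $A\subseteq\R$,
\[
\bigl|\{x\in U_y:g_a(\{x,y\})\in A\}\bigr|\le\sum_f\bigl|\{x\in U_y:f(x)\in A\}\bigr|\le C|A|.
\]
Now let $x$ and $y$ be independent with law $\nu_a$, whose density lies between two positive constants. The event that $y\in B(a,1/4)$ and $x\in U_y$ has probability at least some $p>0$. Let $\pi_a$ be the law of $g_a(\{x,y\})$ given this event. It has a bounded density by the last display, and bounded support because $|g_a(\{x,y\})|\le C$.
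\end{proof}

For the second lemma we take an alternating sum of values of $g_a$ that cancels every edge but one. Iterated differences are also used to bound Poisson variances in \cite[Section 5]{LPS}. The point here is that, when $d\ge2$, a dense sample distinguishes a centered region from all its competitors.

\begin{proof}[Proof of Lemma~\ref{lem:centered}]
Let $X_1,\dots,X_J$ be independent with law $\nu_a$, and write $w=X_1$ and $z=X_2$. For $A\subseteq\{3,\dots,J\}$ define
\[
T_A=\sum_{A'\subseteq A}(-1)^{|A'|}\,g_a\bigl(\{X_i:i\notin A\}\cup\{X_i:i\in A'\}\bigr).
\]
Say that a pair $e\subseteq\omega_a\cup\{X_1,\dots,X_J\}$ \emph{fits} $A$ if, for each $X_i\notin e$, we have $X_i\in S(e)$ exactly when $i\in A$.

A pair that does not fit $A$ contributes nothing to $T_A$. Indeed, if $i\notin A$ and $X_i\in S(e)$, it is never an edge. If $i\in A$ and $X_i\notin S(e)\cup e$, its terms for $A'$ and $A'\triangle\{i\}$ cancel. On the other hand, if $(w,z)\in\Gamma$ and $\{w,z\}$ fits $A$, then this pair is an edge only for $A'=\emptyset$, and contributes $\psi(w,z)$.

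\medskip\noindent\textbf{Step 1.} \emph{Few pairs have nearly the same region.}

Fix a Borel set $T\subseteq B_a$, and let $\Gamma(T,u)=\{(w,z)\in\Gamma:|S(w,z)\triangle T|\le u\}$. The regions of pairs in $\Gamma$ lie in $B_a$ and have volume at least $c$. For any two pairs in $\Gamma(T,u)$, the volumes of their regions thus differ by at most $2u$, and the barycenters by at most $Cu$. Since the regions are centered, on $\Gamma(T,u)$ the midpoint $(w+z)/2$ is confined to a ball of radius $Cu$, and $V(w-z)$ to an interval of length $4u$. As $V$ is homogeneous and bounded below on the unit sphere, polar coordinates show that the second constraint confines $w-z$ to a set of volume $Cu$. Hence $|\Gamma(T,u)|\le Cu^{d+1}$. If one of $w$ and $z$ is fixed, the first constraint confines the other to a set of volume $Cu^d$.

\medskip\noindent\textbf{Step 2.} \emph{For some $A$, the event $T_A=\psi(w,z)$ has probability bounded below.}

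Let $A^*=\{i\ge3:X_i\in S(w,z)\}$, so that $\{w,z\}$ fits $A^*$. If another pair $e$ fits $A^*$, then no $X_i\notin e$ with $i\ge3$ lies in $S(e)\triangle S(w,z)$. Given $e$ and $(w,z)\in\Gamma$, this has probability at most
\[
\exp\bigl(-c(J-4)\,|(S(e)\cap B_a)\triangle S(w,z)|\bigr).
\]
Keep the points of $e$ fixed, and integrate over those of $w,z$ that are not in $e$, using Step 1 with $T=S(e)\cap B_a$. The result is $O(J^{-d-1})$ if $e$ is disjoint from $\{w,z\}$, and $O(J^{-d})$ if they share one point. So the probability that $(w,z)\in\Gamma$ and some other pair fits $A^*$ is at most
\[
C(J+K)^2J^{-d-1}+C(J+K)J^{-d},
\]
which tends to zero as $J\to\infty$ because $d\ge2$.

We have $\P((w,z)\in\Gamma)\ge2p$ for a constant $p>0$, and $\nu_a(S(w,z))$ is bounded away from $0$ and $1$ on $\Gamma$. For a large constant $J$, therefore, with probability at least $p$ we have $(w,z)\in\Gamma$, $3\le|A^*|\le J-5$, and no other pair fits $A^*$. There are at most $2^J$ values of $A^*$. Hence there is a nonrandom $A$ with $3\le|A|\le J-5$ and
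\begin{equation}\label{eq:hit}
\P\bigl((w,z)\in\Gamma,\ T_A=\psi(w,z)\bigr)\ge2^{-J}p .
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{For the same $A$, $\P(T_A=0)\ge1/2$.}

Each pair fits at most four sets, so at most $2(J+K)^2$ sets are fitted by some pair. Since $X_3,\dots,X_J$ are exchangeable, the probability that a given set is fitted depends only on its size. Thus $\P(T_A\ne0)\le2(J+K)^2/\binom{J-2}{3}$, which is at most $1/2$ if $J$ was chosen large enough.

\medskip\noindent\textbf{Step 4.} \emph{Conclusion.}

For a random variable $X$ with independent copy $X'$, put $\Delta(X)=\|1-e^{\ii(X-X')}\|_2$. Then
\[
\Delta(X)^2=2\,\E\bigl(1-\cos(X-X')\bigr)=2\bigl(1-|\E e^{\ii X}|^2\bigr),
\]
and $\Delta(X\pm Y)\le\Delta(X)+\Delta(Y)$ for any joint law. Each term of $T_A$ has, up to sign, the law of some $G_{a,j}$. So $\Delta(sT_A)\le2^J\max_{j\le J}\Delta(sG_{a,j})$. By \eqref{eq:hit} and Step 3, $\Delta(sT_A)^2\ge2^{-J}p\inf_\Gamma(1-\cos(s\psi))$. The lemma follows.
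\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}(a)]
The case $\alpha>0$ is contained in Theorem~\ref{thm:main}. Let $\alpha=0$ and let the input be Poisson. For good $a$ we have $g_a(\emptyset)\le K^2$. Choose $K^2+1$ disjoint balls of a fixed radius $\rho$ in $B_a$. With probability at least $c$, each contains two points within $\rho/(1+2\cD)$ of its center, and $B_a$ contains no other points. Each of these pairs is then an edge, so $g_a\ge K^2+1$. Since also $\P(N_a=0)\ge c$, the variance of $g_a(\cP\cap B_a)$ given $\omega$ is at least $c$. Conditioning on the points outside the good balls and using Lemma~\ref{lem:good} gives $\var F\ge ct$.

For the counterexample we return to the original scale. Let $\X$ be a triangle with barycentric coordinates $b_1,b_2,b_3$, let $\lambda$ be uniform, and put
\[
S(x,y)=\bigl\{z:b_j(z)>\min(b_j(x),b_j(y))\text{ for }j=1,2,3\bigr\}.
\]
This is an open homothet of $\X$ with ratio $\frac12\sum_j|b_j(x)-b_j(y)|$. It has $x$ and $y$ on its boundary, and lies in $\X$ when they do. So the regions are invariant and satisfy Assumption~\ref{as:S}. The resulting graph is the triangular distance Delaunay graph, and the following description of it by cones is known \cite{BGHI}.

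Let $C_j(x)=\{z:b_l(z)>b_l(x)\text{ for both }l\ne j\}$. Almost surely, each pair of sample points can be labelled in exactly one way so that $y\in C_j(x)$ for some $j$. Then $S(x,y)=\{z\in C_j(x):b_j(z)>b_j(y)\}$, so the pair is an edge exactly when $y$ maximizes $b_j$ among the sample points in $C_j(x)$. Hence
\[
F_t=3t-M_1-M_2-M_3,
\]
where $M_j$ counts the sample points $x$ for which $C_j(x)$ contains no sample point. Each $M_j$ is the number of coordinatewise maxima among $t$ uniform points of the triangle $\{u_1,u_2\ge0,\ u_1+u_2\le1\}$. This number has variance of order $\sqrt t$ \cite{BHLT}, so $\var F_t=O(\sqrt t)$. By Chebyshev's inequality, the integer valued variable $F_t$ has an atom of mass at least $ct^{-1/4}$. Half of that mass is a lower bound on the Kolmogorov distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}(b)]
Let $\Psi(h)$ be the double integral in \eqref{eq:crit}. After dilation,
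\begin{equation}\label{eq:scale}
\frac1t\iint_{x,y\in W,\ \|x-y\|\le\rho}\psi(x,y)^2\,dx\,dy=\rho^{d+2\alpha}\,h^{-d-2\alpha}\Psi(h),\qquad h=\rho t^{-1/d}.
\end{equation}

Suppose that \eqref{eq:crit} holds, and take $\rho=h_0$. The integral on the left is then at least $ct$, and its integrand is bounded. Remove the pairs with $\|x-y\|<\eps$, those with $|\psi(x,y)|<\eps$, and those with $B(x,2)\not\subseteq W$. For a small fixed $\eps$, Lemma~\ref{lem:bdry} shows that the remaining set $\Gamma^*$ has measure at least $ct$.

Put $\Gamma_a=\{(x,y)\in\Gamma^*:\|x-a\|\le1/4\}$. Then $|\Gamma_a|\le C$ and $\int|\Gamma_a|\,da\ge ct$, and $\Gamma_a$ is empty unless $B_a\subseteq W$. So the set of $a$ with $|\Gamma_a|\ge c'$ has volume at least $c't$, for some $c'>0$. A maximal subset of it with mutual distances greater than $2R$ is a set of centers. On each $\Gamma_a$ we have $\eps\le|\psi|\le C$, so $1-\cos(s\psi)\ge cs^2$ for $|s|\le1/C$. Lemmas~\ref{lem:centered} and~\ref{lem:cf} now give \eqref{eq:V}.

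Conversely, suppose that $h_n^{-d-2\alpha}\Psi(h_n)\to0$ for some $h_n\downarrow0$. Choose integers $t_n$ such that $\rho_n=h_nt_n^{1/d}$ tends to infinity so slowly that \eqref{eq:scale} tends to zero. By the Cauchy--Schwarz inequality and the Mecke formula, for each fixed $m$,
\[
\sum_{i\in I}\E Y_{i,m}^2\le C_m\iint_{x,y\in W,\ \|x-y\|\le m}\psi(x,y)^2\,dx\,dy=o(t)\quad\text{along }t_n.
\]
Each $Y_{i,m}$ is independent of all but $Cm^d$ of the $Y_{i',m}$, so
\[
\sqrt{\var F/t}\le C\sum_{m\ge1}m^{d/2}\Bigl(\frac1t\sum_{i\in I}\E Y_{i,m}^2\Bigr)^{1/2}.
\]
This tends to zero along $t_n$, by Lemma~\ref{lem:cum} and dominated convergence. Thus \eqref{eq:V} fails for Poisson input. It also fails for binomial input, since by Proposition~\ref{prop:low} the binomial variance is $\var(F-\beta_tN)+O(1)\le\var F+O(1)$.
\end{proof}

\section{Sharpness of the rate}\label{sec:sharp}

By Corollary~\ref{cor:exact}, Theorem~\ref{thm:sharp} is a statement about the third cumulant. We show that its limit is analytic in $\alpha$ and positive for large $\alpha$, and we use scaling to compare the two inputs.

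\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By invariance we may assume $|\X|=1$, so that $\cP$ is the restriction to $W$ of a unit intensity Poisson process on $\R^d$. Invariance also gives $|S(x,y)|=V(x-y)$ with $V$ homogeneous of degree $d$. Let $Y^*_{i,m}$ be defined as $Y_{i,m}$, but for the process on all of $\R^d$, and put $\theta=\alpha/d$.

\medskip\noindent\textbf{Step 1.} \emph{Limits of the cumulants.}

Expand $\kappa_{j,l}$ as in the proof of Lemma~\ref{lem:cum}. For fixed $m_1,m_2,\dots$, the terms with $i_1$ far from $\partial W$ agree with those for the stationary process. By Lemma~\ref{lem:bdry} and dominated convergence, $\kappa_{j,l}/t$ has a limit $c_{j,l}$. In particular,
\begin{equation}\label{eq:cj}
c_j:=c_{j,0}=\sum_{m_1,\dots,m_j}\ \sum_{i_2,\dots,i_j\in\Z^d}\kappa\bigl(Y^*_{0,m_1},Y^*_{i_2,m_2},\dots,Y^*_{i_j,m_j}\bigr),
\end{equation}
where $\kappa$ denotes the joint cumulant. Only indices of norm at most $C\max(m_1,\dots,m_j)$ contribute.

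In the original scale, the corresponding joint cumulant of $L(\eta_t)$ and $|\eta_t|$ is $k_{j,l}(t)=t^{1-j\theta}(c_{j,l}+o(1))$. Multiplying $t$ by $e^w$ tilts the law of the Poisson process by $e^{w|\eta_t|}$, so $t\,k_{j,l}'(t)=k_{j,l+1}(t)$. Integrating from $t$ to $2t$ and letting $t\to\infty$ gives $c_{j,l+1}=(1-j\theta)c_{j,l}$. Hence $\beta_t\to\beta:=(1-\theta)c_1$.

By Proposition~\ref{prop:low}, the second and third cumulants of $F$ under binomial input, divided by $t$, converge to
\[
\bar c_2=c_2-\beta^2\quad\text{and}\quad\bar c_3=c_3-3\beta(1-2\theta)c_2+3(1-\theta)\beta^3-\beta^3 .
\]
Both $c_2$ and $\bar c_2$ are positive, by Theorem~\ref{thm:main}. So $\sqrt t\,\gamma_3$ converges to $c_3/c_2^{3/2}$ or $\bar c_3/\bar c_2^{3/2}$, according to the input. By Corollary~\ref{cor:exact} the limits in the theorem exist, and they are positive exactly when $c_3\ne0$ or $\bar c_3\ne0$, respectively. Rearranging,
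\begin{equation}\label{eq:diff}
c_3-\bar c_3=\beta\bigl(3(1-2\theta)\bar c_2+(1-3\theta)\beta^2\bigr).
\end{equation}
Since $c_1>0$, we have $\beta\ne0$ for $\theta\ne1$. The bracket is then positive if $\theta\le1/3$ and negative if $\theta\ge1/2$. This proves the last assertion of the theorem.

\medskip\noindent\textbf{Step 2.} \emph{Analyticity.}

Let $\alpha$ be complex, with $-d/8\le\operatorname{Re}\alpha\le A$ for some $A>0$. For $m\ge2$, $|Y^*_{0,m}|$ is at most its value at $\alpha=A$. Also $|Y^*_{0,1}|\le n^2\rho^{-d/8}$, where $n$ is the number of points in a fixed ball and $\rho$ is the minimum of $1$ and their mutual distances. The Mecke formula gives $\E\rho^{-3d/4}<\infty$, so this bound lies in $L^3$. For $j\le3$, the series \eqref{eq:cj} is therefore a locally uniformly convergent series of analytic functions on $\operatorname{Re}\alpha>-d/8$. So $c_3$ and $\bar c_3$ are analytic there. It remains to prove that both are positive for large real $\alpha$, for then they have only finitely many zeros in $[0,\infty)$.

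\medskip\noindent\textbf{Step 3.} \emph{Large $\alpha$.}

In this step $C$ does not depend on $\alpha$. Let $v>0$ be the essential infimum of $V$ on the unit sphere, and put
\[
\mathsf m(p)=\sup_{u>0}u^pe^{-vu^d}=\Bigl(\frac{p}{dev}\Bigr)^{p/d}.
\]
Let $E_m$ be the number of ordered pairs counted in $Y^*_{0,m}$, and $n_m$ the number of points in the ball $B(0,Cm)$ that contains them. Then $Y^*_{0,m}\le m^\alpha E_m$ and $E_m^2\le E_mn_m^2$. Conditioning a region to be empty only decreases $n_m$, so the Mecke formula gives
\[
\E(Y^*_{0,m})^p\le Cm^{p\alpha+C}e^{-v(m-1)^d}\quad\text{for }p=1,2.
\]
For each $\eps\in(0,1)$, the right side is at most $C_\eps m^{-4d-4}m^{p\alpha}e^{-(1-\eps)vm^d}$, and so at most $C_\eps m^{-4d-4}(1-\eps)^{-p\theta}\mathsf m(p\alpha)$. Hence, as $\alpha\to\infty$,
\begin{equation}\label{eq:up}
\sum_{m\ge1}m^{2d}\|Y^*_{0,m}\|_p\le\mathsf m(p\alpha)^{1/p}e^{o(\alpha)}\quad\text{for }p=1,2 .
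\end{equation}
In the other direction, use the Mecke formula, restrict to the directions in which $V\le(1+\eps)v$, and apply Stirling's formula. This gives
\begin{equation}\label{eq:down}
\sum_{m\ge1}\E(Y^*_{0,m})^3\ge\frac18\int_{\R^d}\|u\|^{3\alpha}e^{-V(u)}\,du\ge\mathsf m(3\alpha)e^{-o(\alpha)} .
\end{equation}

For nonnegative variables, $\kappa(U_1,U_2,U_3)$ is at least $\E U_1U_2U_3$ minus the three products of the form $\|U_1\|_2\|U_2\|_2\|U_3\|_1$. Apply this to the contributing terms of \eqref{eq:cj}, of which there are at most $C(m_1m_2m_3)^{2d}$ for given $m_1,m_2,m_3$. Keeping only the diagonal among the positive terms, \eqref{eq:up} and \eqref{eq:down} yield
\[
c_3\ge\mathsf m(3\alpha)e^{-o(\alpha)}-\mathsf m(2\alpha)\mathsf m(\alpha)e^{o(\alpha)} .
\]
By \eqref{eq:up} we also have $c_1\le\mathsf m(\alpha)e^{o(\alpha)}$ and $c_2\le\mathsf m(2\alpha)e^{o(\alpha)}$. Since $\bar c_2+\beta^2=c_2$, identity \eqref{eq:diff} shows that $\bar c_3$ obeys the same lower bound as $c_3$. Finally,
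\[
\frac{\mathsf m(3\alpha)}{\mathsf m(2\alpha)\,\mathsf m(\alpha)}=\Bigl(\frac{27}{4}\Bigr)^{\alpha/d},
\]
so $c_3$ and $\bar c_3$ are positive for all large $\alpha$.
\end{proof}

\end{document}
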